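\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Csp}{CSP}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\newcommand{\bA}{\mathfrak{A}}
\newcommand{\bB}{\mathfrak{B}}
\newcommand{\bC}{\mathfrak{C}}
\newcommand{\bM}{\mathfrak{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\NAE}{\mathrm{NAE}}

\begin{document}

\title[The Complexity of Combinations of First-Order Theories]{The Complexity of Combinations of First-Order Theories: A Converse to the Nelson--Oppen Theorem}
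\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Nelson and Oppen, the constraint satisfaction problem (CSP) of a disjoint union of two stably infinite theories with disequality is in P if both theories are convex and have CSPs in P. We prove a converse for first-order theories without constants. It assumes neither $\omega$-categoricity, nor transitivity, nor the absence of algebraicity: if one theory is not convex and the other is not \emph{degenerate}, then the CSP of the union is NP-hard. A theory is degenerate if its algebraic closure is at most a matching and its types are freely determined by the types of pairs. This yields a P versus NP-complete dichotomy for combinations of tractable non-degenerate theories. The exception is necessary: with a degenerate partner, a non-convex theory can have a tractable or an NP-intermediate combination. In the same setting we determine exactly when the union of two $\omega$-categorical theories has the CSP of an $\omega$-categorical theory.
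\end{abstract}

\maketitle

\section{Introduction}

Bulatov~\cite{Bulatov} and Zhuk~\cite{Zhuk} proved that every constraint satisfaction problem over a finite domain is in P or NP-complete. Over infinite domains, one of the few general ways to obtain polynomial-time algorithms is to combine existing ones by the method of Nelson and Oppen~\cite{NO,Oppen}. This article determines, for a very wide class of theories, when that method captures all tractable combinations.

For a first-order theory $T$, the problem $\Csp(T)$ asks whether a given conjunction of atomic formulas, called an \emph{instance}, is satisfiable in some model of $T$. Throughout, signatures are finite and relational, and functions are represented by their graphs. As usual for the Nelson--Oppen method, \emph{every signature contains a symbol $\neq$ that denotes disequality}. The theories $T_1$ and $T_2$ have disjoint signatures $\tau_1$ and $\tau_2$, each with its own such symbol. Bodirsky and Greiner~\cite{BG} posed two questions about $\Csp(T_1\cup T_2)$.

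\subsection{Templates for combined CSPs}
The universal-algebraic approach to a CSP requires an $\omega$-categorical template, which motivates the first question.

\medskip
\noindent{\bf Question 1.} For which $T_1,T_2$ does some $\omega$-categorical theory have the same CSP as $T_1\cup T_2$?
\medskip

It is shown in~\cite{BG} that such a theory exists if $T_1$ and $T_2$ are $\omega$-categorical and \emph{both} are without algebraicity. The template in that case is the generic combination. When algebraicity is present, generic combinations exist only in trivial cases.

\subsection{The Nelson--Oppen conditions}
A theory is \emph{convex} if, whenever an instance implies a disjunction of equalities, it implies one of them. It is \emph{stably infinite} if every satisfiable quantifier-free formula is satisfiable in an infinite model. If $T_1$ and $T_2$ are stably infinite and convex and their CSPs are in P, then $\Csp(T_1\cup T_2)$ is in P~\cite{NO,Oppen}.

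\medskip
\noindent{\bf Question 2.} When is convexity also necessary for tractability?
\medskip

Pratt~\cite{Pratt} found two tractable theories with an NP-hard combination, and Schulz~\cite{Schulz} gave sufficient criteria for hardness. Bodirsky and Greiner~\cite{BG} proved that convexity is necessary if both theories are $\omega$-categorical, 2-set-transitive, without algebraicity, and can prevent crosses. Bodirsky, Greiner and Rydval~\cite{BGR} classified the combinations of first-order reducts of $(\Q;<)$, also without assuming $\neq$. Tractable combinations outside the Nelson--Oppen conditions appear in~\cite{Sampling}. The classifications in~\cite{BG,BGR} rest on polymorphisms of generic combinations, so they do not reach theories of functions, of arithmetic, or of data structures. For general theories, Question~2 is set aside in~\cite{BG} as too ambitious.

\subsection{Results}
A \emph{primitive positive (pp)} formula is an existentially quantified conjunction of atomic formulas. We call a theory with a non-empty model \emph{constant-free} if, whenever two pp-formulas $\phi(\bar x)$ and $\psi(\bar y)$ on disjoint variables are satisfiable, so is
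\[
\phi(\bar x)\wedge\psi(\bar y)\wedge\bigwedge_{i,j}x_i\neq y_j .
\]
Constant-free theories are stably infinite. The theory of any structure whose automorphism group has no finite orbit is constant-free, as is any theory whose models can be disjointly embedded into a common model. In particular, this covers all the theories classified in~\cite{BG}.

Every constant-free theory has a \emph{universal domain}, a homogeneous and saturated structure with the same CSP (Section~\ref{sec:domains}). For an $\omega$-categorical theory it is the model-complete core. Orbits and the algebraic closure $\acl$ always refer to this structure. We say that the theory has \emph{no algebraicity} if $\acl(A)=A$ for all finite $A$.

\begin{theorem}\label{thm:template}
Let $T_1$ and $T_2$ be constant-free and $\omega$-categorical. There is an $\omega$-categorical theory $T$ with $\Csp(T)=\Csp(T_1\cup T_2)$ if and only if at least one of $T_1$ and $T_2$ has no algebraicity.
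\end{theorem}

Our main result concerns Question~2. Call a tuple \emph{independent} if no entry lies in the algebraic closure of the other entries.

\begin{definition}\label{def:degenerate}
A constant-free theory is \emph{degenerate} if its universal domain has the following properties.
\begin{itemize}
\item[(D1)] There is an involution $a\mapsto a^*$, possibly with fixed points, such that $\acl(A)=A\cup A^*$ for all finite $A$.
\item[(D2)] Two independent $n$-tuples, $n\geq 2$, lie in the same orbit whenever their corresponding pairs of entries do.
\item[(D3)] If $O_1,\dots,O_n$ are orbits of elements and $O_{ij}\subseteq O_i\times O_j$, for $i<j$, are orbits of independent pairs, then there are $a_1,\dots,a_n$ with $(a_i,a_j)\in O_{ij}$ for all $i<j$.
\end{itemize}
\end{definition}

Typical degenerate universal domains are a pure set, the random graph, the random tournament and an infinite perfect matching. Without algebraicity and with finitely many orbits of pairs, the notion is that of a binary random structure (see~\cite{Koponen}). Dense orders, the random partial order, homogeneous trees, Henson graphs, random hypergraphs, successor and uninterpreted functions are all non-degenerate.

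\begin{theorem}\label{thm:main}
Let $T_1$ and $T_2$ be constant-free. If $T_1$ is not convex and $T_2$ is not degenerate, then $\Csp(T_1\cup T_2)$ is NP-hard.
\end{theorem}

\begin{corollary}\label{cor:dichotomy}
Let $T_1$ and $T_2$ be non-degenerate constant-free theories whose CSPs are in P. If both are convex, then $\Csp(T_1\cup T_2)$ is in P. Otherwise it is NP-complete.
\end{corollary}

The hypotheses cannot simply be dropped. For the basic relations of an $\omega$-categorical core without algebraicity, non-degeneracy is \emph{equivalent} to convexity being necessary for all partners (Corollary~\ref{cor:iff}). A degenerate theory can have an NP-intermediate combination with a tractable theory (Proposition~\ref{prop:intermediate}), and Theorem~\ref{thm:main} fails if $T_1$ has constants (Example~\ref{ex:constants}). On the other hand, $T_2$ may have constants as long as it has a non-degenerate reduct (Corollary~\ref{cor:order}).

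We do not classify the combinations of a non-convex theory with a degenerate one. Some of these, such as combinations of expansions of the random tournament, are treated in~\cite{BG}, so our theorem does not formally contain the main theorem of that article.

Our proof uses no polymorphisms. It turns each possible failure of (D1)--(D3) into a reduction. Two ingredients have precedents: passing a case distinction through a function goes back to~\cite{Pratt,Schulz}, and our triple crosses are a three-pair version of the crosses of~\cite{BG}. The main difficulty is that a gadget of an arbitrary theory cannot in general be applied twice to the same variable. Our reductions arrange that the gadgets of one theory occur on disjoint sets of variables, and they obtain the necessary fan-out from the structure of the universal domains.

\subsection{Outline of the article}
Section~\ref{sec:domains} introduces universal domains and proves Theorem~\ref{thm:template}. Section~\ref{sec:hard} proves Theorem~\ref{thm:main}. Section~\ref{sec:examples} gives examples, including tractable non-convex combinations. Section~\ref{sec:limits} shows that the dichotomy does not extend to all theories.

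\section{Universal Domains and Templates}\label{sec:domains}

The \emph{pattern} of a solution of a formula is the equivalence relation that records which free variables receive the same value. Patterns can be prescribed by equalities and disequalities. So in a constant-free theory, solutions of pp-formulas on disjoint sets of variables can be combined into one solution that keeps their patterns and has no further equalities. The next lemma is the standard fact behind the Nelson--Oppen method.

\begin{lemma}\label{lem:pattern}
Let $T_1,T_2$ be constant-free, let $\phi_i$ be a pp-formula over $\tau_i$, and let $\pi$ be an equivalence relation on the free variables of $\phi_1\wedge\phi_2$. Then $\phi_1\wedge\phi_2$ has a solution with pattern $\pi$ in a model of $T_1\cup T_2$ if and only if each $\phi_i$ has a solution in a model of $T_i$ whose pattern is the restriction of $\pi$.
\end{lemma}

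\begin{proof}
Necessity is clear. For sufficiency, compactness and the L\"owenheim--Skolem theorem let us take both solutions in countably infinite models. Extend each to all variables with pattern $\pi$, and identify the two models along a bijection that matches the solutions.
\end{proof}

For a constant-free $T$, the negations of the pp-sentences that are unsatisfiable in $T$ form a positive theory with the joint continuation property. Its monster model~\cite{BYP,Kamsma} has the following properties.

\begin{fact}\label{fact:monster}
For every constant-free theory $T$ there is a structure $\bM$ such that:
\begin{itemize}
\item[(U1)] A pp-formula is satisfiable in $\bM$ if and only if it is satisfiable in $T$.
\item[(U2)] If a pp-formula $\phi$ is false of $\bar a$, then some pp-formula $\chi$ is true of $\bar a$ and $\phi\wedge\chi$ is unsatisfiable.
\item[(U3)] If every pp-formula true of $\bar a$ is true of $\bar b$, then an automorphism maps $\bar a$ to $\bar b$.
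\item[(U4)] Every finitely satisfiable set of pp-formulas with finitely many variables and parameters has a solution in $\bM$.
\end{itemize}
\end{fact}

We call $\bM$ a \emph{universal domain} of $T$. Its orbits correspond to the maximal satisfiable sets of pp-formulas, so the notions used here do not depend on the choice of $\bM$. The symbol $\neq$ denotes disequality in $\bM$. Indeed, if both $x=y$ and $x\neq y$ were false of a pair, then (U2) would give a satisfiable pp-formula inconsistent with both, which is impossible in $T$. If $T$ is $\omega$-categorical, we can take for $\bM$ the model-complete core of its countable model. This structure is again $\omega$-categorical, and all its orbits are pp-definable~\cite{Cores}.

Let $C$ be a finite subset of $\bM$, enumerated by $\bar c$. Two tuples are \emph{conjugate over $C$} if an automorphism fixing $C$ pointwise maps one to the other. The set $\acl(C)$ consists of the elements with finitely many conjugates over $C$, and $\dcl(C)$ of those with only one. We write $\acl(C,a)$ for $\acl(C\cup\{a\})$. If $B\subseteq\acl(C)$ is finite, then $\acl(C\cup B)=\acl(C)$. We often use \emph{Neumann's lemma}~\cite[Corollary~4.2.2]{Hodges}: a tuple with no entry in $\acl(C)$ has a conjugate over $C$ that avoids any given finite set. In particular, it has infinitely many pairwise disjoint conjugates over $C$.

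\begin{lemma}\label{lem:bound}
Suppose that $b$ has exactly $N$ conjugates over $C$. Then some pp-formula $F(\bar z,y)$ is true of $(\bar c,b)$ and has, in every model of $T$ and in $\bM$, at most $N$ solutions $y$ for each value of $\bar z$.
\end{lemma}

\begin{proof}
By (U3), the pp-formulas over $\bar c$ that are true of $b$ have exactly $N$ common solutions. By (U4), one of them, $F_0(\bar c,y)$, does not have $N+1$ distinct solutions. Having $N+1$ distinct solutions is a pp-condition on $\bar c$. By (U2), it is inconsistent with some $\chi(\bar z)$ true of $\bar c$. Take $F=F_0\wedge\chi$.
\end{proof}

Since $T$ is constant-free, it follows that $\acl(\emptyset)=\emptyset$.

\begin{definition}
A \emph{link of degree $N$} consists of a finite set $C$, an element $a$, and an orbit $\{b_1,\dots,b_N\}$ over $C\cup\{a\}$, where $a,b_1,\dots,b_N$ are distinct and lie outside $\acl(C)$. Its \emph{formula} $F(\bar z,x,y)$ is the one that Lemma~\ref{lem:bound} gives for $b_1$ over $(\bar c,a)$.
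\end{definition}

If $b\in\acl(A)\setminus A$, shrink $A$ to a minimal set with this property and write it as $C\cup\{a\}$. This gives a link. Shrinking $A$ can only enlarge the orbit of $b$, so if $b\notin\dcl(A)$ the link has degree at least two.

\begin{proof}[Proof of Theorem~\ref{thm:template}]
Suppose first that both theories have links, with formulas $F_1$ and $F_2$. Consider
\[
\bigwedge_{j<n}\bigl(F_1(\bar y,x_{2j},x_{2j+1})\wedge F_2(\bar z,x_{2j+1},x_{2j+2})\bigr).
\]
By Neumann's lemma, the $\tau_1$-part and the $\tau_2$-part have injective solutions. By Lemma~\ref{lem:pattern}, so does the whole formula.

Assume that an $\omega$-categorical structure $\bC$ has the same CSP as $T_1\cup T_2$. We may assume that $\bC$ is a model-complete core. Then $\neq$ denotes disequality in $\bC$, by the argument given for $\bM$. The bounds of Lemma~\ref{lem:bound} say that certain instances are unsatisfiable, so they hold in $\bC$. Hence the $2n$ distinct values of $x_1,\dots,x_{2n}$ are algebraic over the values of $(\bar y,\bar z,x_0)$. But in an $\omega$-categorical structure, the size of the algebraic closure of a tuple is bounded in terms of its length. This is a contradiction for large $n$.

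Conversely, let $\bA$ and $\bB$ be the model-complete cores of the two theories, where $\bA$ has no algebraicity. Expand each by relations for all its orbits. Let $\mathcal K$ be the class of finite structures $X$ in the union of the expanded signatures whose two reducts have embeddings $f$ into $\bA$ and $g$ into $\bB$ with $g(X)$ algebraically closed. The class contains the empty structure, and it has finitely many isomorphism types of each size.

The class $\mathcal K$ has the amalgamation property. Let $X,Y,Z\in\mathcal K$, where $X=Y\cap Z$ is a common substructure. The images of $X$ are algebraically closed in both $\bA$ and $\bB$. So Neumann's lemma gives injections of $Y\cup Z$ into $\bA$ and into $\bB$ that restrict to embeddings of $Y$ and $Z$. Add finitely many points to make the image in $\bB$ algebraically closed, and send these points to unused elements of $\bA$.

Fra\"iss\'e's construction now yields a union $\bC$ of a chain of members of $\mathcal K$ that embeds every member, and in which all isomorphisms between substructures from $\mathcal K$ extend to automorphisms. Each $n$-tuple of $\bC$ lies in such a substructure of size bounded in terms of $n$, namely its closure in the sense of $\bB$. Thus $\bC$ has finitely many orbits of $n$-tuples and is $\omega$-categorical. An instance over $\tau_1\cup\tau_2$ is satisfiable in $\bC$ exactly when its two parts have solutions in $\bA$ and $\bB$ with a common pattern. By Lemma~\ref{lem:pattern}, the $(\tau_1\cup\tau_2)$-reduct of $\bC$ is the required template.
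\end{proof}

The construction in the second half is a positive analogue of the interpolative fusions of Kruckman, Tran and Walsberg, who study preservation of $\omega$-categoricity in~\cite{KTW}.

We also need to duplicate elements. A similar argument for theories without algebraicity is used in~\cite{Sampling}.

\begin{lemma}\label{lem:clone}
Assume (D1), and let $(\bar c,e_1,\dots,e_k)$ be independent. Then there are arbitrarily large, pairwise disjoint finite sets $X(e_1),\dots,X(e_k)$ such that every tuple in $X(e_1)\times\dots\times X(e_k)$ is conjugate to $(e_1,\dots,e_k)$ over $C$.
\end{lemma}

\begin{proof}
Start with $X(e_i)=\{e_i\}$, and maintain that all chosen elements together with $\bar c$ are independent. To enlarge $X(e_i)$, apply Neumann's lemma over $C\cup\bigcup_{j\neq i}X(e_j)$. It gives a conjugate of $e_i$ outside the finite closure of $C$ and all chosen elements. Add this conjugate to $X(e_i)$.
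\end{proof}

\section{The Necessity of Convexity}\label{sec:hard}

In this section $T_1$ and $T_2$ are constant-free. We begin with a normal form for non-convexity.

\begin{definition}
A \emph{switch} is a pp-formula $\sigma(x,y,u,v)$ that implies $x=y\vee u=v$ and has two solutions, called its \emph{states}: one in which $x=y$ is the only equality between different variables, and one in which $u=v$ is the only such equality. We allow $x$ and $u$ to be the same variable. Apart from this, the variables are distinct.
\end{definition}

\begin{lemma}\label{lem:switch}
Every non-convex theory has a switch.
\end{lemma}

\begin{proof}
Some instance $\phi$ has no finest pattern, and so it has at least two minimal patterns. Choose distinct minimal patterns $\alpha,\beta$ for which the set of pairs $\alpha\cup\beta$ is minimal under inclusion. Add to $\phi$ the equalities in $\alpha\cap\beta$ and the disequalities for all pairs outside $\alpha\cup\beta$.

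Every pattern of the new instance contains a minimal pattern $\gamma\subseteq\alpha\cup\beta$ of $\phi$. Either $\gamma=\alpha$, or $\alpha\cup\gamma=\alpha\cup\beta$ by the choice of $\alpha$ and $\beta$. So every pattern of the new instance contains $\alpha$ or $\beta$, and both $\alpha$ and $\beta$ still occur. Identify the variables that are equivalent in $\alpha\cap\beta$. Then $\alpha$ and $\beta$ share no pair of different variables.

If some variable $x$ lies in non-trivial pairs $(x,y)\in\alpha$ and $(x,v)\in\beta$, take these pairs and let $u$ be $x$. Otherwise take any non-trivial pairs $(x,y)\in\alpha$ and $(u,v)\in\beta$. Quantify the remaining variables existentially. The patterns $\alpha$ and $\beta$ give the two states.
\end{proof}

\subsection{Algebraicity on both sides}

\begin{lemma}\label{lem:finite}
The problem $\Csp(T_1\cup T_2)$ is NP-hard if one theory has a link of degree at least three, or if both have links and one of these has degree at least two.
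\end{lemma}

\begin{proof}
Let $\theta(\bar w,y)$ be a pp-formula. Suppose that the maximum number $N$ of solutions $y$, over all models of $T_1\cup T_2$ and all values of $\bar w$, is finite and at least three. A graph is then $N$-colourable if and only if the conjunction of $\theta(\bar w,y_g)$ over its vertices $g$ and of $y_g\neq y_h$ over its edges $gh$ is satisfiable. So it suffices to find such a $\theta$.

In the first case, take the formula of the link. In the second, let $F$ belong to a link of degree at least two, let $G$ belong to a link of the other theory, and take
\[
\theta(\bar z,\bar z',x,y)\;=\;\exists s,t\,\bigl(F(\bar z,x,s)\wedge G(\bar z',s,t)\wedge F(\bar z,t,y)\bigr).
\]
The number of solutions $y$ is bounded. Consider the conjunction of $F(\bar z,x,s_i)$, $G(\bar z',s_i,t_i)$ and $F(\bar z,t_i,y_{ij})$ for $i,j\in\{1,2\}$. Its $F$-part has an injective solution formed by three disjoint conjugates of $(a,b_1,b_2)$. Its $G$-part has an injective solution formed by two disjoint conjugates of a pair. By Lemma~\ref{lem:pattern}, $\theta$ can have four solutions.
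\end{proof}

\begin{definition}
A \emph{fork} consists of a finite set $C$ and distinct elements $p,w,q$ outside $\acl(C)$ such that $w\in\dcl(C,p)\cap\dcl(C,q)$.
\end{definition}

By Lemma~\ref{lem:bound}, a fork satisfies a pp-formula $\Phi(\bar z,p,w,q)$ such that two solutions which agree on $\bar z$, and on $p$ or on $q$, also agree on $w$.

\begin{lemma}\label{lem:tree}
If $T_1$ has a switch and a link of degree one, and $T_2$ has a fork, then $\Csp(T_1\cup T_2)$ is NP-hard.
\end{lemma}

\begin{proof}
Let $\sigma$, $F$ and $\Phi$ be the formulas of the switch, the link and the fork. Fix global variables $\bar y$ and $\bar z$. A \emph{tree} of depth one is a copy of $\Phi(\bar z,p,w,q)$, with root $w$ and leaves $p,q$. A tree of depth $d+1$ consists of such a copy, two trees of depth $d$ with roots $w'$ and $w''$, and the constraints $F(\bar y,w',p)\wedge F(\bar y,w'',q)$. Its root is $w$, and its leaves are the leaves of the two subtrees. In any solution, two trees of the same depth that agree at one leaf position also agree at the root. No leaf occurs in a $\tau_1$-constraint.

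We reduce from 3-colourability. Given a graph with $n$ vertices, use trees of a common depth with at least $4n$ and at most $8n$ leaves. Take three trees $K_0,K_1,K_2$, and two trees $X_g,Y_g$ for each vertex $g$.

For trees $X,A,B$, the constraint $X\in\{A,B\}$ is a copy of $\sigma(x,y,u,v)$, placed as follows. The variables $x,y$ are the leaves of $X,A$ at a position $j$, and $u,v$ are the leaves of $X,B$ at a position $j'$. Here $j=j'$ exactly if $x$ and $u$ are the same variable of $\sigma$, and the positions $j,j'$ are used by no other copy of $\sigma$. This constraint forces the root of $X$ to equal the root of $A$ or the root of $B$.

Impose $X_g\in\{K_0,Y_g\}$ and $Y_g\in\{K_1,K_2\}$ for every vertex $g$. For every edge $gh$, require the roots of $X_g$ and $X_h$ to differ. Every solution yields a proper 3-colouring.

Conversely, let $c$ be a proper colouring with colours $0,1,2$. Identify $X_g$ with $K_{c(g)}$, position by position. Identify $Y_g$ with $K_{c(g)}$ if $c(g)\neq 0$, and with $K_1$ otherwise. In each constraint $X\in\{A,B\}$, the tree $X$ is now identified with exactly one of $A$ and $B$, so the pattern on the switch is that of one of its states.

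After the identification, the $\tau_1$-part consists of disjoint copies of $F$ over $\bar y$, and of switches on disjoint sets of leaves. The $\tau_2$-part consists of disjoint copies of $\Phi$ over $\bar z$, and of disequalities between different variables. Both parts have injective solutions, by Neumann's lemma and because $T_1$ is constant-free. Lemma~\ref{lem:pattern} completes the proof.
\end{proof}

\subsection{Algebraicity on one side}

\begin{definition}
A theory \emph{can prevent triple crosses} if there is a pp-formula $\psi(x_1,y_1,x_2,y_2,x_3,y_3)$ such that $\psi\wedge\bigwedge_i x_i=y_i$ is unsatisfiable, and for every proper subset $J$ of $\{1,2,3\}$ some solution of $\psi$ has the equalities $x_i=y_i$ for $i\in J$ and no others. We call the pairs $(x_i,y_i)$ \emph{ports}. A port is \emph{closed} in a solution if its two variables are equal, and \emph{open} otherwise.
\end{definition}

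\begin{lemma}\label{lem:cross}
If $T_1$ has a switch and no algebraicity, and $T_2$ can prevent triple crosses, then $\Csp(T_1\cup T_2)$ is NP-hard.
\end{lemma}

\begin{proof}
We may assume that the switch $\sigma$ has four distinct variables. Otherwise it has the form $\sigma_0(x,y,v)$, and we replace it by
\[
\exists x\,\bigl(\sigma_0(x,y,v)\wedge\sigma_0(x,y',v)\wedge\sigma_0(x,y,v')\wedge\sigma_0(x,y',v')\bigr).
\]
This formula implies $y=y'\vee v=v'$. Its two states come from those of $\sigma_0$ by duplicating the value that differs from the value of $x$ (Lemma~\ref{lem:clone}).

We reduce from 3-SAT. For each clause, take a copy of $\psi$ on new variables and assign its three ports to the three literal occurrences. For every positive and every negative occurrence of the same Boolean variable, impose $\sigma$ on their two ports. In any solution, each clause has an open port, and no Boolean variable has open ports of both signs. So the literals with an open port can all be made true, and the formula is satisfiable.

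Conversely, given a satisfying assignment, consider the pattern that closes exactly the ports of false literals. The $\tau_2$-part consists of disjoint copies of $\psi$, each with an open port, so it realises this pattern. The $\tau_1$-part is a disjoint union over the Boolean variables, and we may treat each variable separately. By symmetry, let the variable be true. Take the state $(b,b',d,d)$ of $\sigma$ and apply Lemma~\ref{lem:clone} to $(b,b',d)$. Give each positive port its own two elements from $X(b)$ and $X(b')$, and each negative port its own element of $X(d)$. All copies of $\sigma$ then hold, with the required pattern.
\end{proof}

\begin{lemma}\label{lem:getcross}
A constant-free theory with a fork or a link of degree two can prevent triple crosses.
\end{lemma}

\begin{proof}
We start with a general construction. Let $t^0=(p,w,q)$ consist of distinct elements outside $\acl(C)$, and let $\Phi$ be a pp-formula true of $(\bar c,t^0)$. Consider
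\[
\bigwedge_{i=0}^{3}\Phi(\bar z,p_i,w_i,q_i)\qquad\text{with the ports }(p_0,p_1),\ (w_1,w_2),\ (q_2,q_3).
\]
Let $\theta(\bar z,w_0,w_3)$ be obtained by closing all three ports and quantifying the other variables. Suppose that $\theta(\bar c,w,\cdot)$ has only finitely many solutions in the universal domain.

Choose conjugates $t^1,t^2,t^3$ of $t^0$ over $C$ such that all four triples are disjoint and the middle entry $w^3$ of $t^3$ is not one of these solutions. By (U2), some $\chi$ true of $(\bar c,w,w^3)$ is inconsistent with $\theta$. Add $\chi(\bar z,w_0,w_3)$ to the displayed formula and quantify all variables outside the ports. Now the three ports cannot all be closed. A proper subset $J$ of the ports glues the indices $0,1,2,3$ into at least two intervals. Assign $t^0$ to the first interval, $t^3$ to the last, and $t^1,t^2$ to any others. This is a solution with exactly the equalities in $J$.

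For a fork, the construction applies because $\theta$ implies $w_0=w_3$. Now consider a link of degree two, with element $p$, orbit $\{w,q\}$ and formula $F$. Some automorphism over $C\cup\{p\}$ exchanges $w$ and $q$.

\emph{Case 1: $q\in\acl(C,w)$.} Let $G(\bar z,w,q)$ be given by Lemma~\ref{lem:bound}, and put
\[
\Phi=F(\bar z,p,w)\wedge F(\bar z,p,q)\wedge w\neq q\wedge G(\bar z,w,q)\wedge G(\bar z,q,w).
\]
If all ports are closed, then $w_1\in\{w_0,q_0\}$, $w_1=w_2$ and $q_2=q_3$. So $w_3$ is reached from $w_0$ in at most three steps along $G$. Thus $\theta(\bar c,w,\cdot)$ is finite, and the construction applies.

\emph{Case 2: $q\notin\acl(C,w)$.} Then also $w\notin\acl(C,q)$. The element $p$ lies in neither of these closures, because $w,q\in\acl(C,p)$. The formula $L(\bar z,s,p,w)=F(\bar z,p,s)\wedge F(\bar z,p,w)\wedge s\neq w$ determines $w$ from $(\bar z,s,p)$. Take
\[
L(\bar z,s,p_0,w_0)\wedge L(\bar z,s,p_1,w_1)\wedge L(\bar z,s',p_2,w_2)\wedge L(\bar z,s',p_3,w_3)\wedge w_0\neq w_3
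\]
with the ports $(p_0,p_1)$, $(w_1,w_2)$, $(p_2,p_3)$. They cannot all be closed.

Given a proper subset $J$, let $\bar z=\bar c$ and choose conjugates $w_1,w_2$ of $w$ over $C$ that are equal exactly if $2\in J$. By Neumann's lemma over $C\cup\{w_1\}$, there are new elements $s,p_1$ such that $(s,p_1,w_1)$ is conjugate to $(q,p,w)$ over $C$. If $1\in J$, put $(p_0,w_0)=(p_1,w_1)$. Otherwise let $(p_0,w_0)$ be a conjugate of $(p_1,w_1)$ over $C\cup\{s\}$ consisting of new elements. Choose $s',p_2,p_3,w_3$ in the same way, starting from $w_2$. The ports have exactly the equalities in $J$, and $w_0\neq w_3$ because $J$ is proper.
\end{proof}

\subsection{Matching closure}

\begin{lemma}\label{lem:matching}
If a constant-free theory has no fork, and $\acl(A)=\dcl(A)$ for all finite $A$, then it satisfies (D1).
\end{lemma}

\begin{proof}
We first prove exchange: if $w\in\acl(C,p)\setminus\acl(C)$, then $p\in\acl(C,w)$. Otherwise $p$ has a conjugate $q\neq p$ over $C\cup\{w\}$, and $(p,w,q)$ is a fork.

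By exchange, any two elements of $\acl(C,a)\setminus\acl(C)$ are definable from each other over $C$. Three such elements would form a fork, so
\begin{equation}\label{eq:two}
|\acl(C,a)\setminus\acl(C)|\leq 2\qquad\text{for all $a$ and all finite $C$.}
\end{equation}
In particular, closures of finite sets are finite.

Suppose that $b\in\acl(A)$, where $A$ is minimal with this property and $|A|\geq 2$. Write $A=C\cup\{a,c\}$. By minimality, $b,c\notin\acl(C,a)$ and $a,b\notin\acl(C,c)$. By exchange, $a\in\acl(C,c,b)$. Choose a conjugate $(c',b')$ of $(c,b)$ over $C\cup\{a\}$ that avoids $\acl(A)$, and put $C'=C\cup\{c,c'\}$.

We have $a\notin\acl(C')$, since otherwise exchange would give $c'\in\acl(A)$. Since $a$ lies in both $\acl(C,c,b)$ and $\acl(C,c',b')$, also $b,b'\notin\acl(C')$. So $a,b,b'$ are three distinct elements of $\acl(C',a)\setminus\acl(C')$, contradicting~\eqref{eq:two}.

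Hence $\acl(A)=\bigcup_{a\in A}\acl(a)$ for all finite $A$. By exchange and~\eqref{eq:two}, the sets $\acl(a)$ partition the domain into classes of size at most two.
\end{proof}

The last reduction places no condition on $T_1$ beyond the existence of a switch.

\begin{lemma}\label{lem:anchors}
If $T_1$ has a switch, and $T_2$ satisfies (D1) but is not degenerate, then $\Csp(T_1\cup T_2)$ is NP-hard.
\end{lemma}

\begin{proof}
Let $\sigma$ be the switch. In the universal domain of $T_2$ we first find a finite set $C$ and elements $c_i,d_i$ for $i=1,2,3$. We also find a pp-formula $\chi(\bar z,t_1,t_2,t_3)$ over $\tau_2$, true of $(\bar c,c_1,c_2,c_3)$, and a pp-formula $\Psi(\bar z,t_1,t_2,t_3)$ over $\tau_1\cup\tau_2$ such that $\chi\wedge\Psi$ is unsatisfiable.

\smallskip
\emph{Case A: (D2) fails.} Take a shortest counterexample, consisting of independent tuples $(\bar c,c_1,c_2,c_3)$ and $\bar e$. These are not conjugate, but their corresponding proper subtuples are. By (U3), some pp-formula $\Psi$ is true of $\bar e$ and false of $(\bar c,c_1,c_2,c_3)$. Obtain $\chi$ from (U2).

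For each $i$ there is a $d_i$ such that replacing $c_i$ by $d_i$ gives a conjugate of $\bar e$, which satisfies $\Psi$. By Neumann's lemma over $C\cup\{c_j: j\neq i\}$, we can choose $d_1,d_2,d_3$ in turn so that $(\bar c,c_1,c_2,c_3,d_1,d_2,d_3)$ is independent. Apply Lemma~\ref{lem:clone} to this tuple.

\smallskip
\emph{Case B: (D2) holds and (D3) fails.} Take an unrealisable family $(O_{ij})$ with $n$ minimal, so that $n\geq 3$. Realise its first $n-1$ indices by an independent tuple $(\bar c,a,b)$. By minimality and (D2), there is an element $e$ such that $(\bar c,a,e)$ realises the family without index $n-1$. Likewise, there is an element $f$ such that $(\bar c,b,f)$ realises the family without index $n-2$. The elements $e$ and $f$ are conjugate over $C$, by (D2) if $n>3$ and because $e,f\in O_3$ if $n=3$.

No element is conjugate both to $e$ over $C\cup\{a\}$ and to $f$ over $C\cup\{b\}$. By (U3) and (U4), there are pp-formulas $U$ true of $(\bar c,a,e)$ and $V$ true of $(\bar c,b,f)$ such that $U(\bar c,a,\cdot)$ and $V(\bar c,b,\cdot)$ have no common solution. By (U2), some $\chi_0$ true of $(\bar c,a,b)$ is inconsistent with $\exists x\,(U(\bar z,t_1,x)\wedge V(\bar z,t_2,x))$. Put
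\begin{align*}
\chi&=\chi_0(\bar z,t_1,t_2)\wedge\chi_0(\bar z,t_1,t_3),\\
\Psi&=\exists x,y,u,v\,\bigl(\sigma(x,y,u,v)\wedge U(\bar z,t_1,x)\wedge U(\bar z,t_1,u)\wedge V(\bar z,t_2,y)\wedge V(\bar z,t_3,v)\bigr).
\end{align*}
Since $\sigma$ implies $x=y\vee u=v$, the formula $\chi\wedge\Psi$ is unsatisfiable.

Choose $a'$ with $(a',f)$ conjugate to $(a,e)$ over $C$, and $b'$ with $(b',e)$ conjugate to $(b,f)$ over $C$. By Neumann's lemma over $C\cup\{f\}$ and over $C\cup\{e\}$, we can take $a'\notin\acl(C,a,b,e,f)$ and then $b'\notin\acl(C,a,b,a',e,f)$. By (D1), we have $f\notin\acl(C,a',b)$ and $e\notin\acl(C,a,b')$. Therefore both formulas
\begin{equation}\label{eq:infinite}
U(\bar c,a',x)\wedge V(\bar c,b,x)\qquad\text{and}\qquad U(\bar c,a,x)\wedge V(\bar c,b',x)
\end{equation}
have infinitely many solutions. Apply Lemma~\ref{lem:clone} to $(\bar c,a,b,a',b')$, and put $c_1=a$, $c_2=c_3=b$, $d_1=a'$ and $d_2=d_3=b'$.

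\smallskip
\emph{The reduction.} Given a 3-CNF formula, replace each Boolean variable $Z$ by copies $Z^1,Z^2,Z^3$, where $Z^i$ has \emph{colour} $i$. Use the copy of colour $i$ for the $i$-th literal of each clause, and add binary clauses expressing $Z^1\leftrightarrow Z^2$ and $Z^1\leftrightarrow Z^3$. The result is equisatisfiable with the input. Each of its clauses has at most one literal of each colour, and each variable occurs with both signs. We build an instance with global variables $\bar z$ as follows.
\begin{enumerate}
\item For every Boolean variable of colour $i$, and every pair of a positive and a negative occurrence of it, add $\sigma(x,y,u,v)$ on new variables. Call $x$ and $u$ \emph{anchors} of colour $i$. Call $y$ a \emph{tip} of the positive occurrence and $v$ a tip of the negative one. Also add one spare anchor of each colour.
\item Add $\chi(\bar z,x_1,x_2,x_3)$ for all anchors $x_1,x_2,x_3$ of colours $1,2,3$.
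\item For every clause, add $\Psi(\bar z,t_1,t_2,t_3)$ for all choices of a tip $t_i$ of its occurrence of colour $i$. If the clause has no such occurrence, let $t_i$ be the spare anchor of colour $i$.
\end{enumerate}
The instance has polynomial size.

Suppose that it has a solution. Call an occurrence \emph{free} if none of its tips has the value of an anchor of its colour. Every clause has a free occurrence, since otherwise some tuple would satisfy $\chi\wedge\Psi$. By~(1), no Boolean variable has free occurrences of both signs. So the free occurrences can all be made true, and the formula is satisfiable.

Conversely, fix a satisfying assignment and \emph{select} one true occurrence in each clause. In each switch from~(1), identify the tip of the false literal with its anchor, that is, $y$ with $x$ or $v$ with $u$. Put $\bar z=\bar c$. Give the tips of selected occurrences of colour $i$ values in $X(d_i)$, and give all other tips and all anchors of colour $i$ values in $X(c_i)$. Use distinct values, except for the identifications just made. The constraints~(2) hold by Lemma~\ref{lem:clone}. In each constraint~(3), there is exactly one $j$ with $t_j\in X(d_j)$, and $t_i\in X(c_i)$ for $i\neq j$.

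In Case~A, this means that $\Psi$ holds. In Case~B, we must give values to the private switch of each copy of $\Psi$. If $j\in\{1,2\}$, then~\eqref{eq:infinite} provides a new element satisfying $U(\bar c,t_1,\cdot)\wedge V(\bar c,t_2,\cdot)$, which we assign to $x$ and $y$. If $j=3$, it provides a new element satisfying $U(\bar c,t_1,\cdot)\wedge V(\bar c,t_3,\cdot)$, which we assign to $u$ and $v$. Each remaining variable of the switch has a single constraint $U$ or $V$. That constraint has infinitely many solutions by~\eqref{eq:infinite}, so the variable also receives a new value.

This solves the $\tau_2$-part. The $\tau_1$-part consists of switches on disjoint sets of variables. Our solution has the pattern of a state on each of them and no equalities between different switches. Since $T_1$ is constant-free, it realises the same pattern, and Lemma~\ref{lem:pattern} applies.
\end{proof}

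\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:switch}, $T_1$ has a switch. Suppose first that $T_2$ has neither a fork nor a link of degree at least two. Then $\acl=\dcl$ in its universal domain, and Lemmas~\ref{lem:matching} and~\ref{lem:anchors} give NP-hardness. If $T_2$ has a link of degree at least three, Lemma~\ref{lem:finite} applies.

So let $T_2$ have a fork or a link of degree two. If $T_1$ has no algebraicity, use Lemmas~\ref{lem:getcross} and~\ref{lem:cross}. Otherwise both theories have links. If either has a link of degree at least two, use Lemma~\ref{lem:finite}. In the remaining case, $T_1$ has a link of degree one and $T_2$ has a fork, and Lemma~\ref{lem:tree} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
The convex case is the Nelson--Oppen theorem. In the other case, hardness follows from Theorem~\ref{thm:main}, exchanging the two theories if necessary. Membership in NP follows by guessing the pattern in Lemma~\ref{lem:pattern}.
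\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}
Equip a finitely homogeneous structure with $\neq$ and with relations for its orbits up to the arity of its signature. It is then its own universal domain, and it remains so in every first-order expansion. Condition (D3) fails for $(\Q;<)$ and the random partial order, which omit directed triangles. It also fails for the Henson graphs, and for an equivalence relation with infinitely many infinite classes. Condition (D2) fails for the random 3-uniform hypergraph and for the homogeneous binary branching $C$-relation. Corollary~\ref{cor:dichotomy} therefore applies to any two tractable first-order expansions of these structures.
\end{example}

\begin{example}
The theory of $(\mathbb Z;\mathrm{succ},\neq)$ violates (D1), because an element determines both its successor and its predecessor. So does the theory of an uninterpreted unary function, because two distinct arguments can determine the same value. These theories are constant-free and not $\omega$-categorical.
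\end{example}

Hardness passes from reducts to larger theories, which may have constants. The following instance of this principle covers, for example, linear arithmetic.

\begin{corollary}\label{cor:order}
Let $\bB$ be a structure in which a strict partial order with arbitrarily long chains is pp-definable. Then $\Csp(T\cup\Th(\bB))$ is NP-hard for every non-convex constant-free theory $T$.
\end{corollary}

\begin{proof}
An instance over this order and $\neq$ has the same patterns in $\bB$ as in $(\Q;<,\neq)$. As $\bB$ is infinite, the proof of Lemma~\ref{lem:pattern} shows that $\Csp(T\cup\Th(\Q;<,\neq))$ reduces to $\Csp(T\cup\Th(\bB))$. Apply Theorem~\ref{thm:main}.
\end{proof}

We next show that degenerate theories are real exceptions. Partition $\N$ into two infinite sets, \emph{On} and \emph{Off}. Let $S(x,y)$ hold if $x=y$ is On or if both $x$ and $y$ are Off. Let $O(x,u)$ hold if $x$ or $u$ is On. The theory $T_0$ of $(\N;S,O,\neq)$ is $\omega$-categorical and constant-free. It is not convex, as $S(x,y)\wedge S(u,v)\wedge O(x,u)$ shows.

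\begin{proposition}\label{prop:easy}
The problem $\Csp(T_0\cup\Th(\bB))$ is in P in each of the following cases.
\begin{enumerate}
\item $\bB$ is a degenerate $\omega$-categorical model-complete core without algebraicity, and its relations other than $\neq$ are orbits.
\item $\bB$ consists of $\neq$ and the graph of a fixed-point-free involution $x\mapsto x^*$ on an infinite set.
\end{enumerate}
\end{proposition}

\begin{proof}
Eliminate equalities by substitution, and call the connected components of the $S$-constraints \emph{components}. In a solution, each component is either Off, or On and collapsed to a single element. The $O$-constraints are binary clauses on the states of the components.

(1) By (D2), we can rewrite the constraints of $\bB$ in terms of equalities, which we eliminate first, and orbits of elements and of pairs of distinct elements. Say that a pattern has a \emph{conflict} if it identifies two variables that are required to be distinct, or if the constraints prescribe two different orbits for one class or for one ordered pair of classes. By (D3), the patterns without a conflict are exactly those that are realised in $\bB$ and respect the disequalities. Conflicts persist in coarser patterns, so it suffices to consider the patterns that collapse the On components and identify nothing else. Every conflict involves at most two classes. Hence the admissible sets of On components are described by a 2-CNF formula that can be computed in polynomial time.

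(2) By adding and identifying variables, we may assume that each variable $x$ has exactly one partner $x^*$. We reject if $x^*$ is $x$. Call components $K,K'$ \emph{adjacent} if $K^*\cap K'\neq\emptyset$, allowing $K=K'$. A \emph{cluster} is a connected set of components under adjacency that is maximal with this property. If two adjacent components are On, then induction along the constraints shows that their whole cluster takes values in a pair $\{e,e^*\}$ of On elements.

For each cluster, test by congruence closure whether it can be made On entirely. If so, do this with new elements, which satisfies every constraint that involves the cluster. In the remaining clusters, a solution must meet three conditions: the remaining $O$-constraints hold, no two adjacent components are On, and for no On component $K$ does $K$ or $K^*$ contain both variables of a disequality. These conditions are also sufficient: collapse $K$ and $K^*$ for each On component $K$, and identify nothing else. They form a 2-CNF formula.
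\end{proof}

Together with Theorem~\ref{thm:main}, this gives an exact answer to Question~2 for basic relations.

\begin{corollary}\label{cor:iff}
Let $\bB$ be an infinite $\omega$-categorical model-complete core without algebraicity whose relations other than $\neq$ are orbits. Unless $\mathrm P=\mathrm{NP}$, the problem $\Csp(T\cup\Th(\bB))$ is NP-hard for all non-convex constant-free theories $T$ if and only if $\Th(\bB)$ is not degenerate.
\end{corollary}

\section{Obstacles to a Dichotomy for All Theories}\label{sec:limits}

Let $\NAE(x,y,z)$ say that $x,y,z$ are not all equal. The theory of $(\N;\NAE,\neq)$ is convex and degenerate, and its CSP is in P. Even so, its combinations do not satisfy a dichotomy.

\begin{proposition}\label{prop:intermediate}
If $\mathrm P\neq\mathrm{NP}$, there is a constant-free theory $T$ with $\Csp(T)$ in P such that $\Csp(T\cup\Th(\N;\NAE,\neq))$ is in NP but neither in P nor NP-hard.
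\end{proposition}

\begin{proof}
Ladner's construction~\cite{Ladner} gives a set $\Lambda\subseteq\N$, with membership of $n$ decidable in time polynomial in $n$, such that list 3-colouring of graphs whose number of vertices lies in $\Lambda$ is neither in P nor NP-hard under Turing reductions.

Let $G$ be a digraph on $\{1,\dots,n\}$, with loops allowed, and let $\gamma\colon\{1,\dots,n\}\to\{0,1,2,3\}$. Call $(G,\gamma)$ \emph{admissible} if $n\notin\Lambda$, or $\gamma$ takes the value $0$, or $\gamma$ is a proper colouring of $G$. Its \emph{block} has the \emph{cells} $1,\dots,n$ and further elements $1',\dots,n'$. It carries the successor relation on cells, predicates for the first and the last cell, and a ternary relation $R$. For each cell $i$, the relation $R$ contains
\[
(i,i,i),\quad (i,i,i'),\quad (i,i',i)\quad\text{or}\quad (i,i',i'),
\]
according to whether $\gamma(i)$ is $0$, $1$, $2$ or $3$.

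Let $\bA$ be the disjoint union of infinitely many copies of each admissible block. Expand it by $\neq$ and by a relation $E$, which holds between two cells if they lie in different blocks or form an edge of the digraph of their block. Then $T=\Th(\bA)$ is constant-free, and the combined problem is the CSP of $(\bA,\NAE)$.

Consider an instance of this problem. A \emph{cell variable} is one that its position in some constraint forces to be a cell. Repeatedly identify variables that are forced to be equal because successor is a partial injection, because $R$ is functional in its first argument, or because they are cell variables connected through $R$-constraints. Afterwards each cell variable $c$ has at most one constraint $R(c,y,z)$, and different $R$-constraints share no variables. Let the \emph{list} of $c$ consist of the values of $\gamma$ that are compatible with this constraint and with the $\neq$- and $\NAE$-constraints on $\{c,y,z\}$. If there is no such $R$-constraint, the list contains all four values.

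Reject if there is an empty list, a $\neq$- or $\NAE$-constraint on a single variable, a successor cycle, a first cell with a predecessor, or a last cell with a successor. Otherwise the cell variables form disjoint successor paths. Placing different paths in different blocks, and giving new values to the variables that belong to no cell, satisfies all constraints except possibly those within a path.

A path that does not run from a first cell to a last cell can be extended by a cell with value $0$, so it is satisfiable. A path with $n$ cells that does run from a first to a last cell must fill a whole block. It is satisfiable exactly if $n\notin\Lambda$, or one of its lists contains $0$, or its $E$-constraints admit a proper colouring from the lists.

Without $\NAE$-constraints, a list omits $0$ only because of a disequality among $c,y,z$. Each such disequality also excludes one of the values $1,2,3$. The colouring problems that arise therefore have lists of size at most two and reduce to 2-SAT, so $\Csp(T)$ is in P. With $\NAE(c,y,z)$ and disequalities, every subset of $\{1,2,3\}$ occurs as a list. The combined problem is thus in NP and polynomial-time Turing equivalent to list 3-colouring with the number of vertices in $\Lambda$.
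\end{proof}

Finally, the non-convex theory in Theorem~\ref{thm:main} has to be constant-free.

\begin{example}\label{ex:constants}
The theory of $(\N;\{0,1\},\neq)$ is not convex, but its combination with $\Th(\Q;<,\neq)$ has a CSP in P. Eliminate equalities, and reject if there is a cycle of $<$-constraints or a constraint $x\neq x$. By symmetry, we may assume $0<1$. If a directed path of $<$-constraints leads from one $\{0,1\}$-variable to another, then the first must be $0$ and the second must be $1$. These conditions, together with the disequalities between $\{0,1\}$-variables, form a 2-CNF formula. Any solution of this formula extends to the remaining variables with distinct new values.
\end{example}

The theory $T$ in Proposition~\ref{prop:intermediate} is not $\omega$-categorical. We leave open whether the combinations of a tractable $\omega$-categorical theory with a tractable degenerate one satisfy a dichotomy.

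\end{document}
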